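\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zn}{\mathbb{Z}^n}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\wpq}{W^{p,q}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Unimodular multipliers on Wiener amalgam spaces]
{A short proof of the sharp estimates for unimodular Fourier multipliers
on Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhao found the exact loss of derivatives of $e^{i\mu(D)}$ on the Wiener
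amalgam spaces $\wpq$, $0<p,q\le\infty$, for phases modelled on $|\xi|^\beta$,
$0<\beta\le2$. We give a short proof of both directions of their result.
Sufficiency comes from the inequalities of Young, Minkowski and H\"older for
sequences, with no interpolation of operators. Necessity comes from testing on
wave packets whose velocities are lattice points. This also removes one of the
original hypotheses.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The purpose of this paper is to simplify the proof of the sharp estimates on
Wiener amalgam spaces for the unimodular Fourier multipliers
\[
e^{i\mu(D)}f(x)=\int_{\rn}e^{2\pi ix\cdot\xi}e^{i\mu(\xi)}\hat f(\xi)\,d\xi ,
\]
where $\mu$ is real-valued. As in \cite{GZ}, such an operator is called bounded
from $X$ to $Y$ if $\|e^{i\mu(D)}f\|_Y\le C\|f\|_X$ for all Schwartz functions
$f$. The model phase $\mu(\xi)=|\xi|^\beta$ gives the solution at time one of
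$i\partial_tu+(-\Delta)^{\beta/2}u=0$, which is the half-wave equation for
$\beta=1$ and the Schr\"odinger equation for $\beta=2$.

On the modulation spaces $M^{p,q}$, $1\le p,q\le\infty$, the operator
$e^{i|D|^\beta}$ loses no derivatives when $\beta\le2$, by a theorem of
B\'enyi--Gr\"ochenig--Okoudjou--Rogers \cite{BGOR}. See \cite{MNRTT,NPT} for
phases of faster growth. The Wiener amalgam spaces $\wpq$ differ from $M^{p,q}$
only in the order of two integrations, but on them a loss appears as soon as
$\beta>1$ and $p\ne q$. The cases $\beta\le1$ and $\beta=2$ were settled first,
by Cunanan--Sugimoto, Cordero--Nicola and Kato--Tomita.

\medskip\noindent
\textbf{Theorem A (\cite{CN,CS,KT}).}
Let $1\le p,q\le\infty$. For $0<\beta\le1$, $e^{i|D|^\beta}$ is bounded on
$\wpq$. The operator $e^{i\Delta}:\wpq_\delta\to\wpq$ is bounded exactly when
$\delta>n|1/p-1/q|$, or $p=q$ and $\delta=0$.
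\medskip

Guo and Zhao \cite{GZ} then treated all $0<\beta\le2$, all $0<p,q\le\infty$, and
a wide class of phases of limited smoothness. Two later papers of theirs return
to the problem. In \cite{ZG}, Gabor analysis is applied to the single operator
$e^{i\Delta}$ in the full range of exponents. In \cite{GZ2}, the estimates are
extended to Fourier integral operators for $1\le p,q\le\infty$, by means of
kernel theorems, four endpoint estimates and complex interpolation.

Our proof of the results of \cite{GZ} starts from the familiar fact that
$e^{i\mu(D)}$ moves a wave packet of frequency $\xi$ by $-\nabla\mu(\xi)/2\pi$.
This suggests two observations.
\begin{enumerate}
\item If no packet travels farther than $R$, one can work in a cube of side $R$.
There the two orders of integration differ by a factor of at most
$CR^{n|1/p-1/q|}$, which is already the sharp loss.
\item For the converse, one can choose the displacements first and solve for the
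frequencies. The frequencies are then separated just because $\nabla\mu$ is
Lipschitz.
\end{enumerate}

We first state the sufficient conditions. Throughout, $0<p,q\le\infty$, the phase
$\mu$ is real-valued, and
\[
\dot p=\min\{1,p\},\qquad r=\min\{1,p,q\}.
\]
Statements \ref{t:low}--\ref{t:nec} carry the same numbers in the arXiv version
of \cite{GZ}, to which all our references are made.

\begin{theorem}[No loss]\label{t:low}
If $\mu\in C^1(\rn)$ and $\nabla\mu\in W^{\infty,\infty}_{n/r+\epsilon}$ for some
$\epsilon>0$, then $e^{i\mu(D)}$ is bounded on $\wpq$.
\end{theorem}

\begin{theorem}[Loss under a first order condition]\label{t:mild}
If $\mu\in C^1(\rn)$ and
$\jb{\xi}^{-s}\nabla\mu\in W^{\infty,\infty}_{n/r+\epsilon}$ for some
$s,\epsilon>0$, then $e^{i\mu(D)}:\wpq_\delta\to\wpq$ is bounded whenever
$\delta>sn/r$.
\end{theorem}

\begin{theorem}[Loss under a second order condition]\label{t:main}
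Let $\mu\in C^2(\rn)$ and $s,\epsilon>0$ be such that
\[
\jb{\xi}^{-s}\nabla\mu\in W^{\infty,\infty}_{n/r+\epsilon},\qquad
\partial^\gamma\mu\in W^{\infty,\infty}_{n/\dot p+\epsilon}\quad(|\gamma|=2).
\]
If $\delta>sn|1/p-1/q|$, or if $p=q$ and $\delta=0$, then
$e^{i\mu(D)}:\wpq_\delta\to\wpq$ is bounded.
\end{theorem}

For a phase of order $\beta$ the relevant condition is
\begin{equation}\label{e:range}
\delta\ge n|1/p-1/q|\max\{\beta-1,0\},
\quad\text{strictly if $\beta>1$ and $p\ne q$}.
\end{equation}

\begin{corollary}[Pointwise conditions]\label{c:der}
Let $0<\beta\le2$, $\epsilon>n(1/\dot p-1)$ and
$L=[n(1/\dot p-1/2)]+1$.\footnote{In \cite[Corollary 1.4]{GZ} this number is
misprinted as $[n/(1/\dot p-1/2)]+1$; compare Lemma 3.3 there, on which the
corollary rests.}
Assume that $\mu\in C^{[n/r]+3}(\rn\setminus\{0\})$, that
$|\partial^\gamma\mu(\xi)|\lesssim|\xi|^{\epsilon-|\gamma|}$ for $0<|\xi|\le1$
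and $|\gamma|\le L$, and that for $|\xi|>1$
\[
|\partial^\gamma\mu(\xi)|\lesssim
\begin{cases}
|\xi|^{\beta-1},&1\le|\gamma|\le[n/r]+2,\quad\text{if }\beta\le1,\\
|\xi|^{\beta-|\gamma|},&1\le|\gamma|\le[n/r]+3,\quad\text{if }\beta>1.
\end{cases}
\]
Then \eqref{e:range} implies that $e^{i\mu(D)}:\wpq_\delta\to\wpq$ is bounded.
\end{corollary}

The necessary condition is the following.

\begin{theorem}[Sharpness]\label{t:nec}
Let $1<\beta\le2$ and $\mu\in C^2(\rn\setminus\{0\})$. Assume that there are
$\kappa_0\in\mathbb S^{n-1}$ and $r_0>0$ with $\det\Hess\mu(\kappa_0)\ne0$ and
\[
\mu(\lambda\xi)=\lambda^\beta\mu(\xi)\qquad
(\lambda\ge1,\ \xi\in B(\kappa_0,r_0)\cap\mathbb S^{n-1}).
\]
If $e^{i\mu(D)}:\wpq_\delta\to\wpq$ is bounded, then \eqref{e:range} holds.
\end{theorem}

In \cite{GZ} the second derivatives of $\mu$ are also required to lie in
$W^{\infty,\infty}_{n/r+\epsilon}$ away from the origin. We do not need this.
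The two directions together give the characterization below, which for $p\ge1$
is \cite[Corollary 1.7]{GZ}.

\begin{corollary}[The model phase]\label{c:model}
Let $0<\beta\le2$ and $p>n/(n+\beta)$. Then
$e^{i|D|^\beta}:\wpq_\delta\to\wpq$ is bounded if and only if \eqref{e:range}
holds.
\end{corollary}

The simplifications are these.
\begin{enumerate}
\item For sufficiency, one elementary lemma on sequences (Lemma \ref{l:seq})
replaces the convolution relations and the interpolation of quasi-Banach spaces.
The chain rule replaces the dilation estimate and the rescaled second
decomposition of \cite{GZ}.
\item For necessity, the inverse function theorem replaces the $\alpha$-covering
and the quantitative scattering lemma. We estimate one coefficient of each
evolved packet, from below only, and we use no rotations.
\end{enumerate}
From the theory of function spaces we quote only the independence of the window
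and the description of the quasi-norm by Gabor coefficients.

Several ingredients are borrowed. The reduction of a multiplier to discrete
convolutions by band-limited windows appears in \cite{BGGO,Toft}, and the removal
of the affine part of the phase in \cite{BGOR}. Exchanging the order of
integration is the device of \cite{CS}. We apply it on cubes of the size of the
propagation distance, a localization familiar from $L^p$ estimates for
Schr\"odinger groups (see \cite{DN}). Lemma \ref{l:exp} is an estimate of Moser
type; related bounds for $e^{iu}-1$ are in \cite{RS}. Sums of wave packets are
used as test functions in \cite{KT} and \cite{GZ}, where necessity is likewise
reduced to an embedding of weighted sequence spaces.

Section 2 contains the discretization and three short lemmas. The sufficient
conditions are proved in Section 3 and the necessary ones in Section 4. We do not
discuss the complements on $\beta>2$ in \cite[Section 5]{GZ}.

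\section{PRELIMINARIES}

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $\check u=\scrF^{-1}u$
and $\jb{x}=(1+|x|^2)^{1/2}$. Conditions on a gradient are meant for each
component. The constants in $\lesssim$ and $\sim$ may depend on $n$, the
exponents, the phase and fixed cutoff functions.

\begin{definition}
Let $0\ne g\in\scrS(\rn)$ and
$V_gf(x,\xi)=\int f(y)\overline{g(y-x)}e^{-2\pi iy\cdot\xi}dy$. The space
$\wpq_\delta$ is the set of $f\in\scrS'(\rn)$ for which
\[
\|f\|_{\wpq_\delta}
=\big\|\,\|\jb{\xi}^\delta V_gf(x,\xi)\|_{L^q_\xi}\big\|_{L^p_x}<\infty ,
\]
and $\wpq=\wpq_0$. Different windows $g$ give equivalent quasi-norms
\cite{GS,Gr}.
\end{definition}

Let $Q=(-\frac12,\frac12)^n$ and $\Lambda=\frac12\zn$. Fix real
$\varphi,\chi,\psi\in C_c^\infty(Q)$ with $\varphi=1$ on $[-\frac13,\frac13]^n$,
$\chi=1$ on $\supp\varphi$ and $\psi=1$ on $\supp\chi$. For $f\in L^2$, and for
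an array $c$ indexed by $(j,k)\in\zn\times\Lambda$, put
\[
c_f(j,k)=\int\varphi(\xi-k)\hat f(\xi)e^{2\pi ij\cdot\xi}\,d\xi,\qquad
\|c\|_{p,q}=\big\|\,\|c(j,k)\|_{\ell^q_k}\big\|_{\ell^p_j}.
\]

We use the Gabor frame theorem (\cite[Chapter 12]{Gr} for exponents at least
one, \cite[Section 3]{GS} in general). It says that if $g,\tilde g\in\scrS$
generate dual Gabor frames over $a\zn\times b\zn$, then each mixed Lebesgue
quasi-norm of $V_gF$ with a polynomial weight, taken first in position and then
in frequency, is equivalent to the corresponding quasi-norm of the samples of
$V_gF$ on that lattice. Expansion in Fourier series on the cubes $k+Q$ shows that
$\varphi$ and $\varphi/\sum_{k\in\Lambda}\varphi(\cdot-k)^2$ are dual over
$\Lambda\times\zn$. Since $c_f(j,k)=V_\varphi\hat f(k,-j)$ and
$|V_{\check\varphi}f(x,\xi)|=|V_\varphi\hat f(\xi,-x)|$, we obtain
\begin{equation}\label{e:gabor}
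\|f\|_{\wpq_\delta}\sim\|\jb{k}^\delta c_f(j,k)\|_{p,q}\qquad(f\in L^2),
\end{equation}
where both sides may be infinite.

Given sequences $K_k$ on $\zn$, $k\in\Lambda$, let $K$ act on arrays by
$(Kc)(\cdot,k)=K_k*c(\cdot,k)$. The Fourier coefficients on $k+Q$ of a product
are the convolution of those of the factors. Hence, for $m\in L^\infty$ and
$f\in L^2$,
\begin{equation}\label{e:diag}
c_{m(D)f}=Kc_f,\qquad\text{where }K_k(j)=\scrF^{-1}[\chi(\cdot-k)m](j).
\end{equation}

\begin{lemma}[Convolution of arrays]\label{l:seq}
Let $A=\sup_k\|K_k\|_{\ell^{\dot p}}$.
\begin{enumerate}
\item[(i)] $\|Kc\|_{p,q}\le\big\|\sup_k|K_k|\big\|_{\ell^r}\|c\|_{p,q}$.
\item[(ii)] $\|Kc\|_{p,p}\le A\|c\|_{p,p}$.
\item[(iii)] If every $K_k$ is supported in $\{|j|\le R\}$, $R\ge1$, then
$\|Kc\|_{p,q}\lesssim AR^{n|1/p-1/q|}\|c\|_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $w=\sup_k|K_k|$ we have $|Kc(j,k)|\le\sum_lw(l)|c(j-l,k)|$. This gives (i),
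because $\|\cdot\|_{p,q}^r$ is subadditive and translation invariant.

Put $\|c\|_*=\big\|\,\|c(j,k)\|_{\ell^p_j}\big\|_{\ell^q_k}$. Young's inequality
$\ell^{\dot p}*\ell^p\subset\ell^p$, applied for each $k$, gives
$\|Kc\|_*\le A\|c\|_*$. In particular (ii) holds.

If an array $d$ is supported on at most $J$ values of $j$ and $q\le p$, then
\[
\|d\|_{p,q}\le\|d\|_*\le\|d\|_{q,q}\le J^{1/q-1/p}\|d\|_{p,q}
\]
by Minkowski's inequality, the inclusion $\ell^q\subset\ell^p$, and H\"older's
inequality. If $p\le q$, all three inequalities are reversed. Now tile $\rn$ by
cubes $P$ of side $R$. For $j\in P$ we have $Kc=K(1_{3P}c)$, and both $1_{3P}c$
and $K(1_{3P}c)$ are supported on $O(R^n)$ values of $j$. So in either case
\[
\|1_PKc\|_{p,q}\lesssim AR^{n|1/p-1/q|}\|1_{3P}c\|_{p,q}.
\]
Taking the $\ell^p$ quasi-norm over $P$ proves (iii).
\end{proof}

To estimate the kernels we use the Banach spaces $\scrF L^\infty_t$, with norm
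$\|u\|_{(t)}=\|\jb{\cdot}^t\check u\|_{L^\infty}$. Directly from the definition,
\begin{equation}\label{e:der}
\|u\|_{(t)}\le\|u\|_{L^1}\quad(t\le0),\qquad
\|u\|_{(t+1)}\sim\|u\|_{(t)}+\|\nabla u\|_{(t)}\quad(t\in\mathbb R).
\end{equation}
For $M,N>n$ we have $\|\check u\|_{L^1}\lesssim\|u\|_{(M)}$ and
$\jb{x}^N\lesssim\jb{y}^N+\jb{x-y}^N$, so
\begin{equation}\label{e:prod}
\|uv\|_{(N)}\lesssim\|u\|_{(N)}\|v\|_{(M)}+\|u\|_{(M)}\|v\|_{(N)}.
\end{equation}
Thus $\scrF L^\infty_N$ is a Banach algebra of bounded continuous functions when
$N>n$. We call a family $(g_k)_{k\in\Lambda}$ \emph{$t$-bounded} if
$\sup_k\|\eta g_k\|_{(t)}<\infty$ for every $\eta\in C_c^\infty(\rn)$.

\begin{lemma}[Localization]\label{l:loc}
Let $N>n$ and $s\ge0$.
\begin{enumerate}
\item[(i)] If $\jb{\cdot}^{-s}g\in W^{\infty,\infty}_N$, then the family
$\jb{k}^{-s}g(k+\cdot)$ is $N$-bounded.
\item[(ii)] If $g_k\in C^1(\rn)$, $g_k(0)=0$ and $(\nabla g_k)$ is $N$-bounded,
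then $(g_k)$ is $(N+1)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using $\bar\eta$ as the window, we see that the family
$\jb{k+\cdot}^{-s}g(k+\cdot)$ is $N$-bounded. So is
$\jb{k}^{-s}\jb{k+\cdot}^s$, since its derivatives of each order are bounded on
compact sets uniformly in $k$. Multiply the two and use \eqref{e:prod}.

(ii) The gradients, and hence the $g_k$, are uniformly bounded on compact sets.
So $(g_k)$ is $t$-bounded for all $t\le0$. If it is $t$-bounded for some
$t\le N$, then it is $(t+1)$-bounded, by \eqref{e:der} and
$\nabla(\eta g_k)=g_k\nabla\eta+\eta\nabla g_k$. Iterate, starting from
$t=N-\lceil N\rceil$.
\end{proof}

\begin{lemma}[Exponentials]\label{l:exp}
Let $M,N>n$ and $B,B_0\ge1$. Let $\rho$ be real-valued and supported in $Q$, with
$\|\rho\|_{(N+1)}\le B$, and put $v=e^{i\rho}-1$.
\begin{enumerate}
\item[(i)] $\|v\|_{(N)}\le CB^N$, where $C=C(n,N)$.
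\item[(ii)] If also $\|\rho\|_{(M+1)}\le B_0$, then $\|v\|_{(N+1)}\le CB$, where
$C=C(n,M,N,B_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $X=1+\|v\|_{(N+1)}$ is finite, since the exponential series for $v$
converges in the algebra $\scrF L^\infty_{N+1}$. Let $\theta=N/(N+1)$. As
$|\check v|\le\|v\|_{L^1}\le2$, we have $\|v\|_{(N)}\le2X^\theta$. Applying
\eqref{e:der} and \eqref{e:prod} to $\nabla v=i\nabla\rho+iv\nabla\rho$ gives,
for any $M>n$,
\begin{equation}\label{e:X}
X\lesssim B\big(1+\|v\|_{(M)}\big)+\big(1+\|\rho\|_{(M+1)}\big)X^\theta .
\end{equation}
For $M=N$ this yields $X\lesssim BX^\theta$. Hence $X^\theta\lesssim B^N$, which
proves (i). In case (ii), part (i) with $M$ in place of $N$ gives
$\|v\|_{(M)}\lesssim1$. Then \eqref{e:X} reads $X\lesssim B+X^\theta$, and so
$X\lesssim B$.
\end{proof}

\section{BOUNDEDNESS RESULTS}

All estimates in this section are proved for every $f\in L^2$, so they can be
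composed. Let $K_k$ be the kernels in \eqref{e:diag} for $m=e^{i\mu}$. By
\eqref{e:gabor}, we have to show that the operator with kernels
$\jb{k}^{-\delta}K_k$ is bounded for $\|\cdot\|_{p,q}$.

For points $y_k\in\rn$, to be chosen, set
\[
g_k(\xi)=\mu(k+\xi)-\mu(k)-2\pi y_k\cdot\xi,\qquad v_k=e^{i\psi g_k}-1.
\]
Then $|K_k(j)|=|\scrF^{-1}[\chi(1+v_k)](j+y_k)|$, and \eqref{e:prod} gives
\begin{equation}\label{e:K}
|K_k(j)|\lesssim\big(1+\|v_k\|_{(t)}\big)\jb{j+y_k}^{-t}\qquad(t>n).
\end{equation}

\subsection{First order conditions: a common majorant}

\begin{proof}[Proof of Theorems \ref{t:low} and \ref{t:mild}]
For Theorem \ref{t:low} put $s=\delta=0$. In both cases we can choose $N$ with
$n/r<N\le n/r+\epsilon$ and $sN\le\delta$. Take $y_k=0$. By Lemma \ref{l:loc},
the family $\jb{k}^{-s}g_k$ is $(N+1)$-bounded, so
$\|\psi g_k\|_{(N+1)}\lesssim\jb{k}^s$. Lemma \ref{l:exp}(i) and \eqref{e:K} give
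\[
\jb{k}^{-\delta}|K_k(j)|\lesssim\jb{k}^{sN-\delta}\jb{j}^{-N}\le\jb{j}^{-N}.
\]
The right side belongs to $\ell^r$, and Lemma \ref{l:seq}(i) applies.
\end{proof}

\subsection{Second order conditions: cutting at the propagation distance}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $N=n/r+\epsilon$, $M=n/\dot p+\epsilon$ and $y_k=\nabla\mu(k)/2\pi$. By
Lemma \ref{l:loc}(i) the family $\jb{k}^{-s}\nabla\mu(k+\cdot)$ is $N$-bounded.
In particular $|y_k|\le C_0\jb{k}^s$ for some $C_0\ge1$, and so
$\jb{k}^{-s}\nabla g_k$ is $N$-bounded too. The second derivatives of $g_k$ are
those of $\mu(k+\cdot)$, hence $M$-bounded, and $g_k$ and $\nabla g_k$ vanish at
the origin. Using Lemma \ref{l:loc}(ii) once for the first bound and twice for
the second, we get
\[
\|\psi g_k\|_{(N+1)}\lesssim\jb{k}^s,\qquad
\|\psi g_k\|_{(M+1)}\le\|\psi g_k\|_{(M+2)}\lesssim1 .
\]
By Lemma \ref{l:exp}, $\|v_k\|_{(M)}\lesssim1$ and
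$\|v_k\|_{(N+1)}\lesssim\jb{k}^s$. Now \eqref{e:K} with $t=M$ and with $t=N+1$
gives
\begin{gather}
\sup_k\|K_k\|_{\ell^{\dot p}}<\infty,\label{e:near}\\
|K_k(j)|\lesssim\jb{k}^s\jb{j}^{-N-1}\lesssim\jb{j}^{-N}
\qquad\text{for }|j|>2C_0\jb{k}^s.\label{e:far}
\end{gather}

If $p=q$, the theorem follows from \eqref{e:near} and Lemma \ref{l:seq}(ii).
Otherwise, split the kernel $\jb{k}^{-\delta}K_k(j)$ into its restrictions to the
sets
\[
\{|j|>2C_0\jb{k}^s\}\qquad\text{and}\qquad
\{|j|\le2C_0\jb{k}^s,\ 2^\nu\le\jb{k}<2^{\nu+1}\},\quad\nu=0,1,2,\dots
\]
The first piece defines a bounded operator, by \eqref{e:far} and
Lemma \ref{l:seq}(i). By \eqref{e:near} and Lemma \ref{l:seq}(iii), with
$A\lesssim2^{-\nu\delta}$ and $R\sim2^{\nu s}$, the piece with index $\nu$ has
norm
\[
\lesssim2^{-\nu(\delta-sn|1/p-1/q|)}.
\]
The $r$-th powers of these bounds are summable, which completes the proof.
\end{proof}

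\begin{remark}
If $q\ge\dot p$, then $M=N$, and the bound $|K_k(j)|\lesssim\jb{j}^{-N}$ in
\eqref{e:far} already follows from \eqref{e:K} with $t=M$. The first hypothesis
of Theorem \ref{t:main} can then be weakened to
$|\nabla\mu(\xi)|\lesssim\jb{\xi}^s$, as in \cite{GZ2} for $p,q\ge1$.
Lemma \ref{l:exp}(ii) is needed only for $q<\dot p$, where the two hypotheses
involve different degrees of smoothness.
\end{remark}

\subsection{Application to pointwise conditions}

The singularity at the origin is handled by the classical Bernstein argument,
as in \cite{MNRTT}.

\begin{proof}[Proof of Corollary \ref{c:der}]
Take a real $\zeta\in C_c^\infty(B(0,1))$ with $\zeta=1$ on $B(0,1/2)$.
Integration by parts shows that a function with bounded derivatives up to order
$N=[n/r]+1>n/r$ lies in $W^{\infty,\infty}_N$. So the phase $(1-\zeta)\mu$
satisfies the hypotheses of Theorem \ref{t:low} if $\beta\le1$, and those of
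Theorem \ref{t:main} with $s=\beta-1$ if $\beta>1$.

It remains to bound $m(D)$ on $\wpq$ for $m=e^{i\zeta\mu}-1$. Only finitely many
of its kernels \eqref{e:diag} are nonzero. By Young's inequality it is therefore
enough to show that $\check w\in\ell^{\dot p}(\zn)$ for each $w=\chi(\cdot-k)m$.
We have $|\partial^\gamma w(\xi)|\lesssim|\xi|^{\epsilon-|\gamma|}$ for
$|\gamma|\le L$. Write $w=\sum_{\nu\ge0}w_\nu$ with
$w_\nu=(\zeta(2^{\nu-1}\cdot)-\zeta(2^\nu\cdot))w$, so that
$\|\partial^\gamma w_\nu\|_{L^2}\lesssim2^{\nu(|\gamma|-\epsilon-n/2)}$. Let
$1/t=1/\dot p-1/2$. Since $Lt>n$, H\"older's inequality and Parseval's identity
on $k+Q$ give
\[
\|\check w_\nu\|_{\ell^{\dot p}}
\le\|\jb{2^{-\nu}j}^{-L}\|_{\ell^t}\,
\|\jb{2^{-\nu}j}^{L}\check w_\nu(j)\|_{\ell^2}
\lesssim2^{-\nu(\epsilon-n(1/\dot p-1))}.
\]
The $\dot p$-th powers of these bounds are summable.
\end{proof}

\section{SHARPNESS OF THE LOSS}

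We first choose the frequencies of the test functions, and then read off one
coefficient of each evolved packet. In both lemmas $\mu$ is as in
Theorem \ref{t:nec}.

\begin{lemma}[Lattice velocities]\label{l:freq}
There are $\tau,H>0$, a set $E\subset\zn\setminus\{0\}$ with
$\sum_{j\in E}|j|^{-n}=\infty$, and points $\xi_j$, $j\in E$, such that
$\|\Hess\mu\|\le H$ on $B(\xi_j,\tau)$ and
\[
\nabla\mu(\xi_j)=2\pi j,\qquad
\jb{\xi_j}\sim|j|^{1/(\beta-1)},\qquad
|\xi_j-\xi_l|_\infty>2\quad(j\ne l).
\]
\end{lemma}

\begin{proof}
On the open set $\Gamma=\{\xi:|\xi|>1,\ \xi/|\xi|\in B(\kappa_0,r_0)\}$, the
gradient and the Hessian of $\mu$ are homogeneous of degrees $\beta-1>0$ and
$\beta-2\le0$. By continuity at $\kappa_0$, the matrix
$\Hess\mu(2\kappa_0)=2^{\beta-2}\Hess\mu(\kappa_0)$ is invertible. Choose $\tau$
with $\overline{B(2\kappa_0,2\tau)}\subset\Gamma$. The set
$\Omega=\bigcup_{\lambda\ge1}\lambda B(2\kappa_0,2\tau)$ is convex, and on it
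the operator norm of $\Hess\mu$ is bounded by some $H$.

By the inverse function theorem, the image of $B(2\kappa_0,\tau)$ under
$\nabla\mu/2\pi$ contains an open ball $V$ with $0\notin\overline V$. Fix an
integer $b>H\sqrt n$ and let
\[
E=b\zn\cap\bigcup_{\lambda\ge1}\lambda V .
\]
For large $\lambda$, the ball $\lambda V$ contains $\gtrsim\lambda^n$ points of
$E$, all of size $\sim\lambda$. Hence $\sum_{j\in E}|j|^{-n}=\infty$.

Write each $j\in E$ as $j=\lambda\nabla\mu(\omega)/2\pi$ with
$\omega\in B(2\kappa_0,\tau)$ and $1\le\lambda\sim|j|$, and put
$\xi_j=\lambda^{1/(\beta-1)}\omega$. Then $\nabla\mu(\xi_j)=2\pi j$,
$\jb{\xi_j}\sim|j|^{1/(\beta-1)}$ and $B(\xi_j,\tau)\subset\Omega$. Finally, for
$j\ne l$,
\[
2\pi b\le|\nabla\mu(\xi_j)-\nabla\mu(\xi_l)|\le H\sqrt n\,|\xi_j-\xi_l|_\infty .
\qedhere
\]
\end{proof}

\begin{lemma}[Spreading and focusing]\label{l:test}
Suppose that $T=e^{i\mu(D)}:\wpq_\delta\to\wpq$ is bounded, and let
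$\sigma=\delta/(\beta-1)$. Then all finitely supported nonnegative sequences
$(a_j)_{j\in E}$ satisfy
\[
\|a_j\|_{\ell^p}\lesssim\big\||j|^\sigma a_j\big\|_{\ell^q},\qquad
\|a_j\|_{\ell^q}\lesssim\big\||j|^\sigma a_j\big\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
Decrease $\tau$ so that $\tau\le1/12$ and $H\tau^2\le1$. Take
$0\le h\in C_c^\infty(B(0,\tau))$ with $\int h=1$. Given positions $x_j\in\zn$,
define $f\in\scrS$ by
\[
\hat f(\xi)=\sum_{j\in E}a_je^{-2\pi ix_j\cdot\xi}h(\xi-\xi_j).
\]

The sets $\Lambda_j=\{k\in\Lambda:|k-\xi_j|_\infty\le1\}$ are disjoint and have
at most $5^n$ elements each. The function $\varphi(\cdot-k)h(\cdot-\xi_j)$
vanishes unless $k\in\Lambda_j$, and its derivatives are bounded uniformly in $j$
and $k$. Fix an integer $N>n/r$. Integration by parts gives
\[
\jb{k}^\delta|c_f(l,k)|\lesssim|j|^\sigma a_j\jb{l-x_j}^{-N}
\qquad(k\in\Lambda_j),
\]
while $c_f(\cdot,k)=0$ for all other $k$. Let $d$ be the array with
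$d(x_j,k)=|j|^\sigma a_j$ for $k\in\Lambda_j$, and with all other entries zero.
By \eqref{e:gabor} and Lemma \ref{l:seq}(i),
\begin{equation}\label{e:up}
\|c_{Tf}\|_{p,q}\sim\|Tf\|_{\wpq}\lesssim\|f\|_{\wpq_\delta}\lesssim\|d\|_{p,q}.
\end{equation}

Next choose $k_j\in\Lambda$ with $|k_j-\xi_j|_\infty\le1/4$, so that
$\varphi(\cdot-k_j)=1$ on $B(\xi_j,\tau)$. The phase $\mu(\xi)-2\pi j\cdot\xi$ is
stationary at $\xi_j$. On this ball it therefore differs from its value at
$\xi_j$ by at most $H\tau^2/2\le1/2$. Hence
\begin{equation}\label{e:down}
|c_{Tf}(x_j-j,k_j)|
=a_j\Big|\int h(\xi-\xi_j)e^{i(\mu(\xi)-2\pi j\cdot\xi)}\,d\xi\Big|
\ge a_j\cos\tfrac12 .
\end{equation}

Take first $x_j=0$. Then $\|d\|_{p,q}\sim\||j|^\sigma a_j\|_{\ell^q}$. The entries
in \eqref{e:down} lie at the distinct positions $-j$, so
$\|c_{Tf}\|_{p,q}\gtrsim\|a_j\|_{\ell^p}$.

Take next $x_j=j$. Then $\|d\|_{p,q}\sim\||j|^\sigma a_j\|_{\ell^p}$. The entries
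in \eqref{e:down} all lie at position $0$ and have distinct frequencies, so
$\|c_{Tf}\|_{p,q}\gtrsim\|a_j\|_{\ell^q}$.

Both inequalities now follow from \eqref{e:up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nec}]
Let $p_0=\min\{p,q\}$ and $p_1=\max\{p,q\}$. By Lemma \ref{l:test},
\[
\|a_j\|_{\ell^{p_0}}\lesssim\big\||j|^\sigma a_j\big\|_{\ell^{p_1}}.
\]
As $E$ is unbounded, sequences with one nonzero term give $\sigma\ge0$. This
settles the case $p=q$. Suppose that $p\ne q$ and $\sigma\le n/p_0-n/p_1$. Take
$a_j=|j|^{-n/p_0}$ for $|j|\le J$, and $a_j=0$ otherwise. With
$S_J=\sum_{j\in E,\,|j|\le J}|j|^{-n}$ we get $S_J^{1/p_0}\lesssim S_J^{1/p_1}$,
which is impossible because $S_J\to\infty$. Therefore
$\delta=(\beta-1)\sigma>n(\beta-1)|1/p-1/q|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:model}]
Sufficiency is Corollary \ref{c:der} with $\epsilon=\beta$. For $1<\beta\le2$,
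necessity follows from Theorem \ref{t:nec}, since the Hessian of $|\xi|^\beta$ at
a unit vector has determinant $\beta^n(\beta-1)\ne0$. For $\beta\le1$, Section 3
shows that $e^{-i|D|^\beta}$ is bounded on $L^2\cap\wpq$ for the quasi-norm of
$\wpq$. So the boundedness of $e^{i|D|^\beta}:\wpq_\delta\to\wpq$ implies
$\|f\|_{\wpq}\lesssim\|f\|_{\wpq_\delta}$ for $f\in\scrS$. Taking
$\hat f=\varphi(\cdot-k)$ gives $1\lesssim\jb{k}^\delta$ for all $k\in\Lambda$,
and thus $\delta\ge0$.
\end{proof}

\end{document}
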